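\documentclass[twocolumn, prl, showpacs]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Size-Independent Spectral Coarse Graining of Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Merging nodes simplifies an oscillator network, but it shifts the Laplacian eigenvalues that govern synchronization. Here, we determine how many nodes have to be kept. Every undirected network with eigenratio at most $\kappa$ can be merged into $O(\kappa^{k/2}\varepsilon^{-(k+l+1)/2})$ nodes while its $k$ lowest non-zero and $l$ highest eigenvalues are preserved to accuracy $\varepsilon$. The bound does not depend on the size of the network, and it needs no gap between the preserved eigenvalues and the others. Moreover, we prove that its order is optimal for small $\varepsilon$, for all fixed $k\geq1$ and $l\geq0$. In particular, preserving synchronizability costs of order $\sqrt{\kappa}\,\varepsilon^{-3/2}$ nodes in the worst case.
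\end{abstract}

\pacs{05.45.Xt, 89.75.Fb}

\maketitle

Networks of coupled oscillators are a standard model of collective rhythms in physics and biology~\cite{Kuramoto}. Whether identical oscillators can synchronize, and how fast, depends on the network through a few extreme eigenvalues of its Laplacian~\cite{Pecora,Barahona}. When the network is large, one would like to replace it by a small one in which these eigenvalues are nearly the same.

Gfeller and De Los Rios proposed to do so by merging nodes whose eigenvector components are close, a method known as Spectral Coarse Graining (SCG)~\cite{Gfeller}. They proved that an eigenvalue is preserved when the merged components are equal, and they observed numerically that strong reductions remain accurate. Later work bounded the shift of the eigenvalues in terms of how well a given grouping reproduces the eigenvectors~\cite{Morton,Loukas,Jin}. Such bounds leave open how many groups are needed. A lemma of Bollob\'as and Nikiforov~\cite{Bollobas} shows that $O(\log N)$ groups reproduce one eigenvector of a network of $N$ nodes to fixed accuracy, and this logarithm cannot be removed. Partitions of bounded size are provided by regularity lemmas~\cite{Frieze} and by Cheeger inequalities~\cite{Lee,Kwok}. However, the former are informative for dense networks, and the latter lose a square root or a constant factor. To our knowledge, it was not known whether a bounded number of groups can preserve the extreme eigenvalues of arbitrary networks to arbitrary accuracy.

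In this Letter, we show that it can, and we find the optimal number of groups up to a factor that depends only on how many eigenvalues are preserved. The key is to stop approximating the eigenvectors. We first replace them by vectors that have the same scalar products and almost the same energies, but whose components extend over a bounded number of scales. Only then are the nodes grouped.

We consider a connected network with weights $w_{ij}=w_{ji}\geq0$. Its Laplacian $L$ is the symmetric matrix of the quadratic form
\[
Q(x)=x\cdot Lx=\sum_{i<j}w_{ij}(x_i-x_j)^2 .
\]
The eigenvalues are $0=\lambda_1<\lambda_2\leq\hdots\leq\lambda_N=\Lambda$, with orthonormal eigenvectors $p^\alpha$, of which $p^1$ is constant.

Two dynamics motivate the choice of eigenvalues. The first is
\begin{equation}
\dot{\bf x}_i=F({\bf x}_i)-\sigma\sum_jL_{ij}H({\bf x}_j).
\label{msf}
\end{equation}
For many systems, including $x$-coupled R\"ossler oscillators, the synchronized state is linearly stable when all $\sigma\lambda_\alpha$ with $\alpha\geq2$ lie in an interval $(\beta_1,\beta_2)$. A suitable $\sigma$ then exists exactly when the eigenratio $\lambda_N/\lambda_2$ is below $\beta=\beta_2/\beta_1$~\cite{Pecora,Barahona}. The second is the Kuramoto model with identical frequencies,
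\begin{equation}
\dot x_i=\omega+\sigma\sum_jw_{ij}\sin(x_j-x_i),
\label{kuramoto}
\end{equation}
whose slowest relaxation rates near synchrony are $\sigma\lambda_2,\sigma\lambda_3,\hdots$

We keep the merging rule of Ref.~\cite{Gfeller}. The nodes are partitioned into $\tilde N$ groups, which need not be connected, and the reduced Laplacian is
\begin{equation}
\tilde L=KLR,\qquad K=(R^TR)^{-1}R^T,
\label{KLR}
\end{equation}
where the columns of $R$ are the indicator vectors of the groups. Call a vector a {\em step vector} if it is constant on each group. The eigenvalues $\tilde\lambda_1\leq\hdots\leq\tilde\lambda_{\tilde N}$ of $\tilde L$ are the Ritz values of $L$ on the step vectors, that is, the min-max values of $Q(x)/\|x\|^2$ on this subspace. Hence $\tilde\lambda_\alpha\geq\lambda_\alpha$ and $\tilde\lambda_{\tilde N-j}\leq\lambda_{N-j}$ for every grouping~\cite{Haemers}.

Two questions remain. Which nodes should be merged if the number of groups is to stay bounded? And could any other grouping do better? A simple example shows the difficulty behind the first one. Take the complete binary tree with levels $t=0,\hdots,T-1$, so that $N=2^T-1$. Its largest eigenvalue is simple and equals $3-2\sqrt2\cos\phi$, with $\phi=\pi-\pi/T$. On level $t$ the eigenvector is $2^{-t/2}[\sqrt2\sin(t+1)\phi-\sin t\phi]$, and its squared norm is $\Lambda T/2\geq3T/2$. Numbering the nodes level by level, we get $|p^N_i|\leq\sqrt{8/(iT)}$. This is the profile used in Ref.~\cite{Bollobas}. Its sum over any $m$ nodes is at most $\sqrt{32m/T}$, so every grouping satisfies
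\[
\|RKp^N\|^2\leq32\tilde N/T .
\]
For bounded $\tilde N$, all step vectors thus become orthogonal to $p^N$ as the tree grows. No guarantee that relies on reproducing the eigenvectors can be independent of $N$.

The eigenvalues can nevertheless be preserved. {\em Let $k\geq1$, $l\geq0$, $n=k+l<N$, $0<\varepsilon\leq1$ and $0\leq\nu\leq\Lambda$. Put $s_\alpha=\max(\lambda_\alpha,\nu)$ for $2\leq\alpha\leq k+1$. Then there is a grouping such that
\begin{equation}
\begin{aligned}
\tilde\lambda_\alpha&\leq\lambda_\alpha+\varepsilon s_\alpha, && 2\leq\alpha\leq k+1,\\
\tilde\lambda_{\tilde N-j}&\geq\lambda_{N-j}-\varepsilon\Lambda, && 0\leq j<l,
\end{aligned}
\label{accuracy}
\end{equation}
and, with an absolute constant $C_0$,}
\begin{equation}
\tilde N\leq(C_0n)^n\,\varepsilon^{-(n+1)/2}\prod_{\alpha=2}^{k+1}\sqrt{\Lambda/s_\alpha}.
\label{upper}
\end{equation}
The choice $\nu=0$ gives relative accuracy $\varepsilon$ for each low eigenvalue. The product is then at most $\kappa^{k/2}$ whenever $\lambda_N/\lambda_2\leq\kappa$. The choice $\nu=\Lambda$ gives accuracy $\varepsilon\Lambda$, with a bound that does not depend on the network at all.

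To prove this, let $\alpha$ run over the $n$ selected indices, and put $s_\alpha=\Lambda$ for the $l$ highest ones. Let $U$ be the span of the selected eigenvectors. For $x=\sum_\alpha x_\alpha p^\alpha\in U$, write $S(x)=\sum_\alpha s_\alpha x_\alpha^2$. Set $\delta^2=\varepsilon/10$ and $\rho_*^2=n/(Ns_2)$, and give each node two positive amplitudes,
\[
a_i^2=\frac nN+\sum_\alpha(p_i^\alpha)^2,\qquad
\rho_i^2=\rho_*^2+\sum_\alpha\frac{(p_i^\alpha)^2}{s_\alpha}.
\]
Since $s_2\leq s_\alpha\leq\Lambda$, they satisfy
\begin{equation}
\sum_ia_i^2=2n,\quad \sum_i\rho_i^2\leq2N\rho_*^2,\quad s_2\leq\frac{a_i^2}{\rho_i^2}\leq\Lambda .
\label{amplitudes}
\end{equation}
Let $\bar\rho_i=\max(\rho_i,\rho_*/\delta)$. The Cauchy--Schwarz inequality, and the triangle inequality on each edge, give respectively
\begin{equation}
x_i^2\leq\bar\rho_i^{\,2}S(x),\qquad Q(\bar\rho)\leq Q(\rho)\leq\sum_\alpha\frac{\lambda_\alpha}{s_\alpha}\leq n .
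\label{envelope}
\end{equation}

We now cover the scales of $\rho$ by overlapping windows. Define $\theta_i=\delta n^{-1/2}\ln(\delta\bar\rho_i/\rho_*)\geq0$. Node $i$ lies in window $m=0,1,\hdots$ if $|\theta_i-m\pi/2|<\pi/2$. In that case let $\chi_{mi}=\cos(\theta_i-m\pi/2)$, and otherwise let $\chi_{mi}=0$. Each node lies in at most two windows. The vector $(\chi_{mi})_m$ has unit length and moves at unit speed as $\theta_i$ varies, so $\sum_m(\chi_{mi}-\chi_{mj})^2\leq(\theta_i-\theta_j)^2$. To window $m$ we attach a symmetric matrix and two numbers,
\begin{gather*}
(M_m)_{\alpha\alpha'}=\sum_i\chi_{mi}^2p_i^\alpha p_i^{\alpha'},\qquad
b'_m=\sum_{i:\,\chi_{mi}>0}a_i^2,\\
b_m=\sum_{i<j}w_{ij}\bar\rho_i\bar\rho_j(\chi_{mi}-\chi_{mj})^2 .
\end{gather*}
The inequality $rr'(\ln r-\ln r')^2\leq(r-r')^2$ bounds $\sum_mb_m$ by $\delta^2Q(\bar\rho)/n$. Therefore the relations
\begin{equation}
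\sum_mc_mM_m=I,\quad \sum_mc_mb_m\leq\delta^2,\quad \sum_mc_mb'_m\leq4n
\label{cara}
\end{equation}
hold with all $c_m=1$. The triple $(M_m,b_m,b'_m)$ has $D=n(n+1)/2+2$ components. By Carath\'eodory's theorem, a finite sum of vectors in $\mathbb R^D$ is a non-negative combination of at most $D$ of them. Applying it to the windows $m\geq1$, we obtain coefficients $c_m\geq0$ that satisfy~(\ref{cara}), with $c_0=1$ and at most $D$ other non-zero values.

With these coefficients, define
\[
\psi_i=\Big(\sum_mc_m\chi_{mi}^2\Big)^{1/2},\qquad
\Psi_i=\max_{m:\,\chi_{mi}>0}\sqrt{c_m}\geq\psi_i ,
\]
and write $\psi x$ for the componentwise product. The first relation in~(\ref{cara}) says that $x\mapsto\psi x$ preserves scalar products on $U$. To compute energies we use the discrete IMS localization formula~\cite{Cycon}, which is checked edge by edge:
\[
Q(\psi x)=(\psi x)\cdot(\psi Lx)+\sum_{i<j}w_{ij}x_ix_j(\psi_i-\psi_j)^2 .
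\]
For $x\in U$ we have $Lx\in U$, so the first term is {\em exactly} $Q(x)$. This is why no gap in the spectrum is needed. In the second term, $(\psi_i-\psi_j)^2\leq\sum_mc_m(\chi_{mi}-\chi_{mj})^2$ by the triangle inequality. Equations~(\ref{envelope}) and~(\ref{cara}) then give
\begin{equation}
|Q(\psi x)-Q(x)|\leq\delta^2S(x).
\label{energy}
\end{equation}
Furthermore, $\psi_i=1$ unless $\rho_i>\rho_*/\delta$, which by~(\ref{amplitudes}) happens for at most $2\delta^2N$ nodes. Since $\psi\geq0$, we also have $\|\psi x-x\|^2\leq2\|x\|^2$. Using $p^1\cdot x=0$ and the Cauchy--Schwarz inequality on those nodes, we find
\begin{equation}
(p^1\cdot\psi x)^2\leq4\delta^2\|x\|^2 .
\label{mean}
\end{equation}

Having localized the eigenvectors, we round the vectors $u^\alpha=\psi p^\alpha/\sqrt{s_\alpha}$. If $\Psi_i>0$, let $h_i$ be the largest integer power of two not exceeding $\delta\Psi_ia_i/(2n\sqrt\Lambda)$. If $\Psi_i=0$, put $h_i=0$; all $u_i^\alpha$ then vanish and are left unchanged. The last relation in~(\ref{cara}) gives $\sum_ih_i^2\leq\delta^2/(n\Lambda)$. For each $\alpha$, consider the vectors whose $i$th component lies in the closed interval obtained by rounding $u^\alpha_i$ down and up to a multiple of $h_i$. Require in addition that their difference from $u^\alpha$ be orthogonal to $p^1$, to every $u^{\alpha'}$ and to every $Lu^{\alpha'}$. These vectors form a polytope containing $u^\alpha$. Following an idea familiar from discrepancy theory~\cite{Beck}, we choose a vertex $\hat u^\alpha$ of it. There are $2n+1$ linear constraints, so all but at most $2n+1$ components of $\hat u^\alpha$ sit at an end of their interval. {\em Two nodes are merged if they have the same component in every $\hat u^\alpha$.}

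Each $x\in U$ now yields a step vector $\hat x=\sum_\alpha x_\alpha\sqrt{s_\alpha}\,\hat u^\alpha=\psi x+\xi$. The constraints remove all cross terms, so that
\begin{gather*}
\|\hat x\|^2=\|x\|^2+\|\xi\|^2,\qquad Q(\hat x)=Q(\psi x)+Q(\xi),\\
0\leq Q(\xi)\leq\Lambda\|\xi\|^2\leq n\Lambda S(x)\sum_ih_i^2\leq\delta^2S(x).
\end{gather*}
Take $x$ in the span of $p^2,\hdots,p^\alpha$, with $\alpha\leq k+1$, and any real $c$. By~(\ref{energy}) and~(\ref{mean}), the step vector $\hat x+cp^1$ has energy at most $(\lambda_\alpha+2\delta^2s_\alpha)\|x\|^2$ and squared norm at least $(1-4\delta^2)\|x\|^2$. These vectors form a space of dimension $\alpha$, whence
\[
\tilde\lambda_\alpha\leq\frac{\lambda_\alpha+2\delta^2s_\alpha}{1-4\delta^2}\leq\lambda_\alpha+\varepsilon s_\alpha .
\]
For $x$ in the span of $p^{N-j},\hdots,p^N$, with $j<l$, we have $Q(\hat x)\geq(\lambda_{N-j}-\delta^2\Lambda)\|x\|^2$ and $\|x\|^2\leq\|\hat x\|^2\leq(1+\delta^2)\|x\|^2$. Hence $\tilde\lambda_{\tilde N-j}\geq\lambda_{N-j}-2\delta^2\Lambda$, and~(\ref{accuracy}) is proved.

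It remains to count the groups. The nodes with $\Psi_i=0$ or with an unrounded component account for at most $1+n(2n+1)$ of them. For any other node, let $r$ be the smallest integer power of two with $r\geq\Psi_i\rho_i$. Within a window, $\ln\rho_i$ varies by at most $\pi\sqrt n/\delta$. This includes $m=0$, because $\rho_i\geq\rho_*$ and $\ln(1/\delta)\leq1/\delta$. Thus $r$ takes at most $(D+1)(2+5\sqrt n/\delta)$ values. Put $X_\alpha=(4n/\delta)\sqrt{\Lambda/s_\alpha}$. The definition of $h_i$ and equation~(\ref{amplitudes}) give
\[
|u_i^\alpha|\leq X_\alpha h_i,\qquad r/(2X_2)<h_i\leq r .
\]
For fixed $r$ and $h_i=h$, the rounded component $\alpha$ therefore has at most $5X_\alpha$ possible values. For $\alpha=2$ we use instead $|u_i^\alpha|\leq r$, which leaves at most $5r/h$ values. The sum of $5r/h$ over the allowed powers of two is at most $20X_2$. Altogether,
\[
\tilde N\leq1+n(2n+1)+4(D+1)\Big(2+\frac{5\sqrt n}{\delta}\Big)\prod_\alpha5X_\alpha ,
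\]
which is~(\ref{upper}). The construction is deterministic and uses only $L$ and the $n$ selected eigenpairs, together with $\Lambda$.

To see what this means for synchronization, consider first equation~(\ref{msf}) and take $k=l=1$. If $\lambda_N/\lambda_2\leq\kappa$, then $O(\sqrt\kappa\,\varepsilon^{-3/2})$ groups preserve the eigenratio, and both ends of the range of stable couplings, to relative accuracy $O(\varepsilon)$. Even $\kappa$ drops out if one only asks whether the network can be synchronized. Choosing $\nu=\Lambda/(4\beta)$ and $\varepsilon\leq1/2$ gives
\[
\frac{1-\varepsilon}{1+\varepsilon}\min\Big(\frac{\lambda_N}{\lambda_2},4\beta\Big)\leq\frac{\tilde\lambda_{\tilde N}}{\tilde\lambda_2}\leq\frac{\lambda_N}{\lambda_2}.
\]
Thus {\em every} network can be merged into $O(\sqrt\beta\,\varepsilon^{-3/2})$ nodes without changing the answer, unless its eigenratio lies between $\beta$ and $\beta(1+\varepsilon)/(1-\varepsilon)$.

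For the Kuramoto model~(\ref{kuramoto}), take $l=0$ and $\nu=0$. The $k$ slowest rates are then preserved within a factor $1+\varepsilon$ by $O(\kappa^{k/2}\varepsilon^{-(k+1)/2})$ groups. If these rates are separated from the others, the slow modes are preserved too. This follows from a standard trace argument, which we state in a form needed again below. Let $B$ be a bounded self-adjoint operator with a finite-dimensional invariant subspace $U$, such that $B\leq\mu$ on $U$ and $B\geq\mu+\Gamma$ on $U^\perp$. Let $V$ have the same dimension as $U$, and suppose that the sum of the Ritz values on $V$ exceeds that on $U$ by at most $\zeta\leq\Gamma/2$. Then, for any orthonormal basis $f_\alpha$ of $U$, there are vectors $e_\alpha\perp U$ with $f_\alpha+e_\alpha\in V$ and
\begin{equation}
\Gamma\sum_\alpha\|e_\alpha\|^2\leq\sum_\alpha\langle e_\alpha,(B-\mu)e_\alpha\rangle\leq2\zeta .
\label{trace}
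\end{equation}
Indeed, let $P_U,P_V$ be the orthogonal projections, and split $B-\mu=B_+-B_-$ into its parts on $U^\perp$ and $U$. Since ${\rm tr}\,P_VB_-\leq{\rm tr}\,B_-$, the hypothesis gives ${\rm tr}\,P_VB_+\leq\zeta$. Unit vectors of $V$ thus have squared distance at most $1/2$ from $U$, so $P_U:V\to U$ has an inverse of norm at most $\sqrt2$. Applying this inverse to the $f_\alpha$ gives~(\ref{trace}). For $L$ on the complement of $p^1$, we conclude that the $k$ slow modes lie within total squared distance $2k\varepsilon\lambda_{k+1}/(\lambda_{k+2}-\lambda_{k+1})$ of the span of the coarse-grained ones, whenever this number is at most one.

We now turn to the second question. Rounding $n$ coordinates with a squared error $\varepsilon$ suggests $\varepsilon^{-n/2}$ groups, so the extra factor $\varepsilon^{-1/2}$ in~(\ref{upper}) might seem an artifact of the windows. In fact it is necessary. {\em For all $k\geq1$ and $l\geq0$ there is $c_n>0$ with the following property. If $\kappa\geq20$ and $0<\varepsilon\leq c_n/\kappa$, there is a connected weighted network with $\lambda_N/\lambda_2\leq\kappa$ in which every grouping that satisfies~(\ref{accuracy}) with $\nu=0$ has
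\begin{equation}
\tilde N\geq c_n\,\kappa^{k/2}\varepsilon^{-(n+1)/2}.
\label{lower}
\end{equation}
For $l=0$, the condition $\varepsilon\leq c_n$ is enough.}

The network will have about $\varepsilon^{-1/2}$ layers of geometrically growing size, and its extreme eigenvectors will fill an $n$-dimensional region on most layers. We describe it first in the continuum. Fix a large number $J$ depending only on $n$; the constant $c_n$ is chosen afterwards. Below, $C$ denotes constants that depend on $n$ but not on $J$, $\kappa$ or $\varepsilon$. Let $A$ be the adjacency matrix of the path $t=1,\hdots,T$, with $T=\lfloor(J\varepsilon)^{-1/2}\rfloor$. Its extreme eigenvalues $\pm\|A\|$ have eigenfunctions $\varphi(t)=\sqrt{2T/(T+1)}\sin[\pi t/(T+1)]$ and $(-1)^t\varphi(t)$. They are separated from the others by
\[
d=2\cos\frac{\pi}{T+1}-2\cos\frac{2\pi}{T+1}\in[J\varepsilon,30J\varepsilon].
\]
Set $\gamma=2/\kappa$, $\tau=\gamma d/2$ and $\eta=d/8$, except that $\eta=0$ if $l=0$. For $c_n$ small enough we have $\|A\|\geq3/2$ and
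\[
d\leq\tfrac1{100},\qquad \eta\leq\min\big(\tfrac\gamma8,\tfrac1{3n}\big),\qquad 4\eta^2\leq\varepsilon\gamma .
\]

Let $\Omega$ be the set of points $(t,y,z)$ with $y\in[0,\pi]^k$ and $z\in[-\sqrt3,\sqrt3]^l$, with the uniform probability measure. If $l=0$, all statements about $z$ and about the highest modes are omitted. Let $\Pi_y$ and $\Pi_0$ be the averages over $y$ and over $z$, and let $\Pi_1$ project on the functions linear in $z$. Let $G=(1-\tau\Delta)^{-1}$, where $\Delta=2\partial_{y_1}^2+\sum_{\alpha\geq2}\partial_{y_\alpha}^2$ has Neumann boundary conditions. These operators commute with each other and with $A$. With $E=1+1/(3n)+\gamma(3+\|A\|)$, define on two copies of $\Omega$
\begin{gather*}
B=\begin{pmatrix}B_1&-\eta\Pi_y\\-\eta\Pi_y&B_2\end{pmatrix},\qquad B_2=E-\frac{\|A\|+A}{8},\\
B_1=1-G\Big(\Pi_0-\frac{\Pi_1}{3n}\Big)+\gamma(3-A).
\end{gather*}
The second copy forces the highest modes to spread over all layers, while hardly affecting the lowest ones.

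The $k$ lowest eigenfunctions of $B_1$ are the components of
\[
f=\varphi(t)\,(1,\sqrt2\cos y_2,\hdots,\sqrt2\cos y_k).
\]
Their eigenvalues are $\mu_1=\gamma(3-\|A\|)$ and $\mu_2=\hdots=\mu_k=\mu$, where $\mu=\mu_1+\tau/(1+\tau)$. They lie in $[\gamma,2\gamma]$. The rest of the spectrum is at least $\mu_1+2\tau/(1+2\tau)$, so on the complement of these eigenfunctions
\begin{equation}
B_1-\mu\geq(B_1-\mu_1)/4\geq\tau/4 .
\label{lowgap}
\end{equation}
Since $1/2\leq B_2\leq E$ and $E-B_1\geq(1-\Pi_1)/(3n)$, we also have
\begin{equation}
B\geq(B_1-4\eta^2)\oplus\tfrac14,\quad E+\eta-B\geq\frac{1-\Pi_1}{3n}\oplus0 .
\label{forms}
\end{equation}
The highest eigenvalue of $B$ is $E+\eta$. Its $l$ eigenfunctions are the components of $(f',-f')/\sqrt2$, where $f'=(-1)^t\varphi(t)z$. The remaining spectrum lies at least $\eta/3$ lower. To see this, diagonalize the commuting operators, which splits $B$ into $2\times2$ blocks with diagonal entries at most $E$. The blocks of $f'$ have eigenvalues $E\pm\eta$. Any other block is either diagonal or has a diagonal entry at most $E-\eta$. Its eigenvalues are therefore at most $E+\eta(\sqrt5-1)/2$.

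To turn $B$ into a network, note that $G$, $A$ and $\Pi_y$ preserve positivity. So does $\Pi_0-\Pi_1/(3n)$, whose kernel is $1-z\cdot z'/(3n)$. Hence $\langle u,Bu'\rangle\leq0$ for non-negative functions with disjoint supports. Let $q=2^t(2+\cos y_1)$ on both copies. From $Aq\leq5q/2$, $(1-G)q\geq-2\tau q$ and $\Pi_yq\leq2q$ we get
\[
Bq\geq\big[\min(\gamma/2-2\tau,\,7/16)-2\eta\big]\,q>0 .
\]
Divide all layers of both copies into small cells with the same integral of $q^2$. The compression $B'$ of $B$ to the normalized functions $q1_{\rm cell}$ then has non-positive off-diagonal entries and positive row sums. Take the cells as nodes, with weights $-B'_{ij}$. Add a reservoir of $N_r$ nodes, joined to each other with weight $1/(2N_r)$ and to cell $i$ with weight $\sum_jB'_{ij}/N_r$. This network is connected. Up to an error $O(N_r^{-1/2})$ in operator norm, its Laplacian is $B'\oplus\frac12(1-\Pi_r)$, where $\Pi_r$ is the average over the reservoir.

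We take the cells small and then $N_r$ large, and write $o(1)$ for errors that vanish in this limit, uniformly over groupings. By the min-max principle and~(\ref{forms}), $\lambda_2\geq(1-\varepsilon)\gamma-o(1)$ and $\Lambda\leq E+\eta+o(1)<1.85$. The eigenratio is thus below $\kappa$. Likewise, $\lambda_{\alpha+1}\leq\mu_\alpha+o(1)$ for $\alpha\leq k$, and $\lambda_{N-j}=E+\eta+o(1)$ for $j<l$.

Suppose that a grouping satisfies~(\ref{accuracy}) with $\nu=0$. Write its step vectors as $(u,u',u'')$, the three parts living on the two copies and on the reservoir. The function $u/q$ is then constant on the part of $\Omega$ covered by each group. For $\alpha\leq k$, the span of the first $\alpha+1$ Ritz vectors contains a space of dimension $\alpha$ on which $\Pi_ru''=0$. There the Rayleigh quotient is at most $(1+\varepsilon)\mu_\alpha+o(1)<1/4$. By the first inequality in~(\ref{forms}), the map to $u$ is injective on this space, and $\langle u,B_1u\rangle\leq(\mu_\alpha+4\varepsilon\gamma)\|u\|^2$. Hence the $k$ lowest Ritz values of $B_1$ on the space of all parts $u$ exceed the $\mu_\alpha$ by at most $4\varepsilon\gamma$. At the top of the spectrum, the reservoir has Rayleigh quotient at most $1/2$, so deleting $u''$ is injective on the span of the $l$ highest Ritz vectors and lowers no quotient by more than $o(1)$. The $l$ highest Ritz values of $B$ on the pairs $(u,u')$ are therefore at least $E+\eta-2\varepsilon$.

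Apply~(\ref{trace}) to $B_1$, with $\Gamma=\tau/4$ and $\zeta=4k\varepsilon\gamma$, as is allowed for large $J$. We obtain an $\mathbb R^k$-valued function $e$ such that $(f+e)/q$ is constant on each group. By~(\ref{lowgap}), $\|e\|^2\leq C/J$ and $\langle e,(B_1-\mu_1)e\rangle\leq C\varepsilon\gamma$. Put $\bar e=G\Pi_0e$. We have $B_1-\mu_1\geq1-G\Pi_0$ and
\[
\langle e,(1-G\Pi_0)e\rangle=\|e-\bar e\|^2+\tau\langle\bar e,-\Delta\bar e\rangle .
\]
With $v(t,y)=\bar e/(2+\cos y_1)$, it follows that
\begin{equation}
\|e-\bar e\|^2\leq C\varepsilon/\kappa,\qquad \|v\|^2+\|\nabla_yv\|^2\leq C/J .
\label{lowerr}
\end{equation}
We use on each layer the pointwise inequality for functions in the Sobolev space $W^{1,2}$ of a cube~\cite{Hajlasz}: there is a function $g\geq0$ with $\|g\|\leq C\|\nabla_yv\|$ such that, outside a null set that we discard,
\begin{equation}
|v(t,y)-v(t,y')|\leq|y-y'|\,[g(t,y)+g(t,y')].
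\label{lip}
\end{equation}
Next apply~(\ref{trace}) to $-B$, with $\Gamma=\eta/3$ and $\zeta=2l\varepsilon$, and restrict the result to the first copy. This gives an $\mathbb R^l$-valued function $e'$ such that $(f'+e')/q$ is constant on each group. Write $\Pi_1e'=Y(t,y)z$, where $Y$ is an $l\times l$ matrix with Frobenius norm $|Y|$. Equation~(\ref{trace}) and the second inequality in~(\ref{forms}) give
\begin{equation}
\|Y\|^2\leq\|e'\|^2\leq C/J,\qquad \|e'-Yz\|^2\leq C\varepsilon .
\label{toperr}
\end{equation}

Call a point of $\Omega$ {\em good} if $\varphi(t)\geq1/2$, $y\in[\pi/4,3\pi/4]^k$, and
\begin{gather*}
\max(|v|,g,|Y|)\leq J^{-1/4},\\
|e-\bar e|^2\leq J\varepsilon/\kappa,\qquad |e'-Yz|^2\leq J\varepsilon .
\end{gather*}
Since $\varphi^2\leq2$ has mean one, the conditions on $t$ and $y$ leave a measure of at least $(3/7)2^{-k}$. By~(\ref{lowerr}), (\ref{toperr}) and Markov's inequality, the other conditions remove at most $CJ^{-1/2}$. For large $J$, the good points thus have measure at least $2^{-k-2}$.

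A single group contains few of them. On the group, $(f+e)/q$ equals a fixed vector $W$, and at its good points
\begin{equation}
|2^tW-\varphi(t)\Phi(y)-v(t,y)|\leq\sqrt{J\varepsilon/\kappa},
\label{pin}
\end{equation}
where $\Phi=(1,\sqrt2\cos y_2,\hdots,\sqrt2\cos y_k)/(2+\cos y_1)$. First, (\ref{pin}) gives $1/12\leq2^t|W|\leq C$, which leaves at most $C$ values of $t$. Second, $\Phi$ has a Lipschitz inverse on $[\pi/4,3\pi/4]^k$, because its first component determines $y_1$ and its ratios determine the other coordinates. For two good points of the group with the same $t$, equations~(\ref{lip}) and~(\ref{pin}) then give
\[
|y-y'|/C\leq2J^{-1/4}|y-y'|+2\sqrt{J\varepsilon/\kappa}.
\]
For large $J$, this confines $y$ to a set of diameter $C\sqrt{J\varepsilon/\kappa}$. Third, fix $t$ and $y$. Then $f'+e'$ is constant on the group, and the matrix $(-1)^t\varphi(t)I+Y$ has an inverse of norm at most $4$. This confines $z$ to a set of diameter $8\sqrt{J\varepsilon}$. By Fubini's theorem, the good points of one group have measure at most $CT^{-1}\kappa^{-k/2}(J\varepsilon)^{n/2}$. The groups must cover all good points, and $T=\lfloor(J\varepsilon)^{-1/2}\rfloor$. This proves~(\ref{lower}).

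To summarize, the number of nodes needed to preserve the extreme Laplacian eigenvalues is bounded independently of the size of the network. For fixed $k$ and $l$ and small $\varepsilon$, its worst-case order is exactly $\kappa^{k/2}\varepsilon^{-(k+l+1)/2}$. The slowest Kuramoto rate therefore costs of order $\sqrt\kappa/\varepsilon$ nodes. The eigenratio costs of order $\sqrt\kappa\,\varepsilon^{-3/2}$ nodes, because merging moves both extreme eigenvalues inwards, so that keeping their ratio within a factor $1+\varepsilon$ forces~(\ref{accuracy}) with $k=l=1$.

Finally, some questions remain open. We have not optimized the constants, which are large, or their growth with $n$. The lower bound uses weighted networks, and for $l\geq1$ it is proved only when $\varepsilon\leq c_n/\kappa$. It would also be interesting to know whether a size-independent reduction exists for directed networks, or for trajectories far from the synchronized state.

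\end{document}
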